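\documentclass[12pt]{amsart}
\usepackage{fullpage}
\usepackage{amsfonts,amssymb}
\usepackage[english]{babel}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\R{{\mathbb R}}
\def\s{{\mathbb S}}
\def\h{{\mathbb H}}
\def\eps{\varepsilon}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\trace}{trace}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\ricci}{Ricci}
\DeclareMathOperator{\Id}{Id}

\begin{document}

\title[]{Complete biharmonic hypersurfaces in manifolds of non-positive Ricci curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper we prove that every complete biharmonic hypersurface in a Riemannian manifold of non-positive Ricci curvature is minimal, provided that the ambient curvature tensor and its covariant derivative are bounded. This establishes the global version of the generalized Chen conjecture for hypersurfaces of any dimension in all compact manifolds and in all homogeneous spaces. The proof rests on an a priori estimate for the gradient of the mean curvature on intrinsic balls, which also gives a sharp bound for the mean curvature when the Ricci curvature has arbitrary sign.
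\end{abstract}

\maketitle

\section{Introduction}

An isometric immersion $\varphi:M^m\to N^{m+1}$, $m\geq2$, with unit normal $\eta$ and shape operator $A$ is \emph{biharmonic} when the function $f=\trace A$ solves
\begin{align}
\Delta f&=f\,\big(|A|^2-\ricci^N(\eta,\eta)\big)\,,\label{normal}\\
2A(\grad f)+f\grad f&=2f\ricci^N(\eta)^\top\,.\label{tangent}
\end{align}
Here $\Delta=\Div\grad$, and $H=(f/m)\,\eta$ is the mean curvature vector field. These are the normal and the tangent parts of the Euler--Lagrange equation of the bienergy $\frac12\int|\tau(\varphi)|^2$ (see \cite{Jiang,Ou}). The hypersurfaces which satisfy \eqref{tangent} are the \emph{biconservative} ones.

Minimal hypersurfaces are biharmonic, and the central problem of the subject is whether the converse holds in non-positive curvature. Chen \cite{Chen} conjectured that it does for submanifolds of $\R^n$. For hypersurfaces this was verified in low dimensions (see \cite{HV,FHZ}), while Montaldo, Oniciuc and Ratto \cite{MOR} treated the $SO(p+1)\times SO(q+1)$-invariant case by first describing the solutions of \eqref{tangent}. Recently Fu, Hong and Yang \cite{FHY} proved that all biharmonic hypersurfaces of Euclidean and hyperbolic spaces are minimal; as they report, the Euclidean case had been settled by Abraham. These results depend on the ambient curvature being constant. In that case the gradient lines of $f$ are geodesics, and the structure equations reduce along them to a closed system of ODE. In a general manifold the gradient lines bend and the system does not close.

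The \emph{generalized Chen conjecture} of Caddeo, Montaldo and Oniciuc \cite{CMO} predicted minimality in every manifold of non-positive sectional curvature. After the incomplete counterexamples of Ou and Tang \cite{OT}, Maeta \cite{Maeta1} stated its \emph{global version}, in which the submanifold is assumed to be complete. For complete hypersurfaces with $\ricci^N\leq0$, minimality was obtained by Nakauchi and Urakawa \cite{NU} when $H\in L^2$, and by Luo \cite{Luo} when $H\in L^p$ or when the volume of $M$ grows polynomially; see also \cite{AGR}. Properly immersed submanifolds were treated in \cite{AM,Maeta2}. Each of these results makes an assumption on the behaviour of $M$ at infinity. This is so even in $\h^m\times\R$, where Branding, Montaldo, Oniciuc and Ratto \cite{BMOR}, continuing \cite{FMO}, have recently proved minimality when $M$ is complete, $|H|$ is bounded and the Ricci curvature of $M$ is bounded from below.

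Our main result asks nothing of $M$ besides completeness.

\begin{theorem}\label{main}
Let $N^{m+1}$ be a Riemannian manifold with $\ricci^N\leq0$ such that $|R^N|$ and $|\nabla R^N|$ are bounded. Then every complete biharmonic hypersurface in $N$ is minimal.
\end{theorem}

The two bounds are automatic if $N$ is homogeneous or covers a compact manifold. Thus Theorem~\ref{main} applies to all symmetric spaces of non-compact type, to Damek--Ricci spaces, to $\h^m\times\R$ and to compact Calabi--Yau manifolds. The hypersurface need not be embedded, properly immersed or two-sided.

After a homothety we may assume that
\begin{equation}\label{bounded}
|R^N|\leq1\quad\text{and}\quad|\nabla R^N|\leq1\quad\text{at the points of }\varphi(M)\,.
\end{equation}
We write $B(o,R)$ for the intrinsic balls of $M$, which is connected and without boundary. Theorem~\ref{main} is the case $\lambda=0$ of the following result.

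\begin{theorem}\label{bound}
Let $\varphi:M^m\to N^{m+1}$ be biharmonic. Assume \eqref{bounded} and $\ricci^N(\eta,\eta)\leq m\lambda$, where $\lambda\geq0$. If $B(o,R)$ has compact closure in $M$, then
$$
|H|(o)\leq\sqrt\lambda+C(m)\big(R^{-1}+R^{-1/3}\big)\,.
$$
In particular, $|H|\leq\sqrt\lambda$ if $M$ is complete. If, moreover, $\lambda>0$ and equality holds at one point, then $M$ is totally umbilical and $|H|\equiv\sqrt\lambda$.
\end{theorem}

The bound is attained by $\s^m(1/\sqrt2)\subset\s^{m+1}$. Since $|A|^2\geq f^2/m$, it would follow from \eqref{normal} if the maximum principle at infinity were available on $M$. The difficulty is that nothing is known a priori about the curvature or the volume growth of $M$. We overcome it by means of the following estimate, in which the curvature of $N$ may have any sign.

\begin{theorem}\label{gradient}
Let $\varphi:M^m\to N^{m+1}$ be biharmonic and assume \eqref{bounded}. If $B(o,1)$ has compact closure and $|f|\leq1$ on it, then
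$$
|\grad f|+|f|\,|A|\leq C(m)\quad\text{on }B(o,1/2)\,.
$$
\end{theorem}

The proof has three parts, and each of them uses the biconservative equation \eqref{tangent}. In Section~\ref{sec:shape} this equation improves Kato's inequality enough to bound $|f||A|$ by the square root of the gradient of $f$. In Section~\ref{sec:blow} we show that, where the gradient is large, the gradient lines become straight after rescaling. In Section~\ref{sec:zero} we control them across the set $\{f=0\}$, where the first estimate gives no information on $A$. Theorems~\ref{main} and~\ref{bound} are deduced in Section~\ref{sec:complete}.

\begin{remark}
The argument is specific to hypersurfaces, so it does not decide Chen's conjecture in higher codimension. For an incomplete hypersurface it gives the estimate of Theorem~\ref{bound}, but not minimality.
\end{remark}

\section{Biharmonic hypersurfaces and the structure equations}

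From now on $\varphi$ is biharmonic and \eqref{bounded} holds. Passing to a double cover if necessary, we assume that $\eta$ is globally defined. Our hypotheses are preserved if we reverse $\eta$, or if we multiply all lengths by a constant greater than $1$. We write $\nabla f$ for $\grad f$, and put
$$
\nu=\ricci^N(\eta,\eta)\,,\qquad\theta=\ricci^N(\eta)^\top\,.
$$
The equations of Gauss and Codazzi give
\begin{equation}\label{GC}
|R^M|\leq C(1+|A|^2)\,,\quad(\nabla_XA)Y-(\nabla_YA)X=\mathcal C(X,Y)\,,\quad\Div A=\nabla f+O(1)\,,
\end{equation}
where $\mathcal C(X,Y)=-R^N(X,Y)\eta$. By \eqref{bounded} and the formulas of Gauss and Weingarten,
\begin{equation}\label{errors}
|\nu|+|\theta|+|\mathcal C|\leq C\,,\qquad|\nabla\nu|+|\nabla\theta|+|\nabla\mathcal C|\leq C(1+|A|)\,.
\end{equation}
Simons' identity (see \cite{Simons,SSY}) therefore takes the form
\begin{equation}\label{simons}
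\tfrac12\Delta|A|^2=|\nabla A|^2+\langle A,\nabla^2f\rangle+f\trace A^3-|A|^4+O(|A|+|A|^2)\,.
\end{equation}
All these constants depend only on $m$.

We shall localize the maximum principle as in \cite{Calabi,CY}. It is important for us that this requires a curvature bound only near the maximum point.

\begin{lemma}\label{cutoff}
Let $B(o,R)$ have compact closure and put $\zeta=1-d(o,\cdot)^2/R^2$. Let $p\in B(o,R)$ and $0<r\leq\min\{1,R\}$, and suppose that $|A|\leq1/r$ on $B(p,r)$. Then, in the sense of lower barriers,
$$
|\nabla\zeta|\leq\frac2R\,,\qquad\Delta\zeta\geq-\frac{C(m)}{rR}\qquad\text{at }p\,.
$$
\end{lemma}

\begin{proof}
The case $p=o$ is clear. Otherwise let $p'$ lie on a minimizing geodesic from $o$ to $p$, at distance $\frac12\min\{r,d(o,p)\}$ from $p$. The function $\tilde d=d(o,p')+d(p',\cdot)$ is smooth near $p$ and touches $d(o,\cdot)$ from above there. Since $\ricci^M\geq-C/r^2$ between $p'$ and $p$, Laplacian comparison gives $\Delta\tilde d(p)\leq C/d(p',p)$. Hence $\Delta\tilde d^{\,2}(p)\leq CR/r$.
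\end{proof}

When we differentiate at a maximum point, $\zeta$ is tacitly replaced by this barrier.

\section{An estimate for the shape operator}\label{sec:shape}

In this section we work under the hypotheses of Theorem~\ref{gradient}. With $\zeta=1-d(o,\cdot)^2$, we consider the following maxima over the closure of $B(o,1)$:
$$
K=\max\,\zeta\,|f|e^{|f|}|A|\,,\qquad L=\max\,\zeta\,|\nabla f|\,.
$$

\begin{proposition}\label{shape}
$K^2\leq C(m)(1+L)$.
\end{proposition}

\begin{proof}
Suppose that $K>0$ is attained at $p$. We may assume that $f(p)>0$, and that $|A|(p)$ exceeds a large constant depending on $m$. All the computations below are made at $p$. Put
$$
X=\nabla\log f\,,\qquad Y=-(1+f)X\,,\qquad\xi=-\nabla\log\zeta\,.
$$
Then $\nabla\log|A|=Y+\xi$ and $|\xi|\leq2/\zeta$. Equation \eqref{tangent} reads $AX=-\frac12fX+\theta$, so that
\begin{equation}\label{AY}
|AY|\leq C(f|X|+1)\,.
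\end{equation}
The divergence of \eqref{tangent} is
$$
\langle A,\nabla^2f\rangle+\langle\Div A,\nabla f\rangle+\tfrac12|\nabla f|^2+\tfrac12f\Delta f=\langle\nabla f,\theta\rangle+f\Div\theta\,,
$$
and then \eqref{normal}, \eqref{GC} and \eqref{errors} yield
\begin{equation}\label{AHess}
|\langle A,\nabla^2f\rangle|\leq C(f^2|X|^2+|A|^2)\,.
\end{equation}

Next, let $T_{ijk}=Y_iA_{jk}+Y_jA_{ki}+Y_kA_{ij}$. We have $|T|^2=3|A|^2|Y|^2+6|AY|^2$ and, by the Codazzi equation,
$$
\langle\nabla A,T\rangle=3|A|^2\langle Y,Y+\xi\rangle+O(|Y||A|)\,.
$$
From $|\nabla A|^2\geq2\langle\nabla A,T\rangle-|T|^2$ we obtain the improved Kato inequality
\begin{equation}\label{kato}
\frac{|\nabla A|^2}{|A|^2}-2|Y+\xi|^2\geq|Y|^2+2\langle Y,\xi\rangle-2|\xi|^2-6\frac{|AY|^2}{|A|^2}-C\frac{|Y|}{|A|}\,.
\end{equation}
Now
$$
\Delta\log|A|=\frac{\Delta|A|^2}{2|A|^2}-2|Y+\xi|^2\,,\qquad\Delta(f+\log f)=(1+f)(|A|^2-\nu)-|X|^2\,.
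$$
We add these identities and use \eqref{simons}, \eqref{AY}--\eqref{kato} and $|Y|^2-|X|^2\geq2f|X|^2$:
$$
\Delta\log\big(fe^f|A|\big)\geq f|A|^2-f|A|+2f|X|^2-C\Big(\frac{f^2|X|^2}{|A|^2}+\frac{|X|}{\zeta}+\frac1{\zeta^2}\Big)\,.
$$
Since $|A|$ is large, $f\leq1$ and $C|X|/\zeta\leq f|X|^2+C^2/(f\zeta^2)$, it follows that
\begin{equation}\label{sub}
\Delta\log\big(fe^f|A|\big)\geq\frac12f|A|^2-\frac{C}{f\zeta^2}\,.
\end{equation}

Finally, let $r=\zeta(p)f(p)/(8(1+K+L))$. On $B(p,r)$ we have, successively, $\zeta\geq\frac34\zeta(p)$, $f\geq\frac56f(p)$ and $|A|\leq1/r$. By Lemma~\ref{cutoff} and \eqref{sub},
$$
0\geq\Delta\log\big(\zeta fe^f|A|\big)\geq\frac12f|A|^2-\frac{C}{f\zeta^2}-\frac{C}{r\zeta}\,.
$$
Multiplication by $f\zeta^2$ gives $K^2\leq C(1+K+L)$, and the assertion follows.
\end{proof}

\section{Blow-up at points of large gradient}\label{sec:blow}

By Proposition~\ref{shape}, Theorem~\ref{gradient} reduces to a bound $L\leq C(m)$. In this section and in the next one we suppose, for a contradiction, that there is a sequence of immersions $\varphi_j$, satisfying the hypotheses of that theorem, with $L_j\to\infty$. We omit the index $j$ and pass to subsequences freely. Constants are always independent of $j$.

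Let $L$ be attained at $p$, and put
$$
W=|\nabla f|(p)\,,\qquad u=f/W\,,\qquad w=|\nabla u|\,,\qquad E=|u|\big(|A|+|\nabla^2u|\big)\,.
$$
Then $W\geq L\to\infty$ and $w(p)=1$. On the ball $U=B(p,L/(4W))$ we have $\zeta\geq\zeta(p)/2$, and so
\begin{equation}\label{setting}
|u|\leq1/W\,,\qquad w\leq2\,,\qquad|u||A|\leq2K/L\to0\qquad\text{on }U\,.
\end{equation}
A sequence of points $q$ is \emph{admissible} if $W d(p,q)$ is bounded. In that case, for each fixed $C$, the ball $B(q,C/W)$ lies in $U$ for large $j$.

Where $w\neq0$, let $e=\nabla u/w$ and let $\Pi$ be the orthogonal projection onto $e^\perp$. The integral curves of $e$ are the \emph{gradient lines}. We set
$$
Q=\nabla e=w^{-1}\,\Pi\,\nabla^2u\,,\qquad\kappa=Qe=\nabla_ee\,,\qquad P=A+\tfrac12f\Id\,.
$$
In a space form one has $P\kappa=0$. The next lemma is our substitute for this identity.

\begin{lemma}\label{lines}
At the points of $U$ where $w\geq1/C$ we have
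\begin{equation}\label{transport}
\nabla_eP=-Q^TP+\tfrac12Ww\,\Pi+O(1+E)\,.
\end{equation}
Moreover, let $r>0$ and $0<\eps\leq1$. Let $\gamma(rs)$, $0\leq s\leq C$, be an arc of a unit speed gradient line in $U$ along which
$$
w\geq1/C\,,\qquad|u|\leq Cr\,,\qquad r\big(1+|A|+|\nabla^2u|\big)\leq C\eps\,.
$$
Regard all tensors as functions of $s$ in a parallel frame, and put $k=r\kappa/\eps$ and $P_0=P(0)/(Wr)$. Then
\begin{equation}\label{key}
P_0\big(k(s)-k(0)\big)+J(s)k(s)=O\Big(\frac1W\Big)\,,\qquad P_0k(0)=O\Big(\frac1{W\eps}\Big)\,,
\end{equation}
where $J(s)=\frac12w(0)\,s\,\Pi(0)+O(\eps s^2)$.
\end{lemma}

\begin{proof}
Equation \eqref{tangent} says that $Pe=(u/w)\,\theta$. By differentiation and \eqref{errors}, for a unit vector $X$,
$$
(\nabla_XP)e+PQX=\langle X,e\rangle\theta+O(|u|+E)\,.
$$
The Codazzi equation gives $(\nabla_eP)X=(\nabla_XP)e-\mathcal C(X,e)+\frac12Ww\,\Pi X$. Therefore
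$$
\nabla_eP=-PQ+\tfrac12Ww\,\Pi+\mathcal K+O(|u|+E)\,,\qquad\mathcal KX=\langle X,e\rangle\theta-\mathcal C(X,e)\,.
$$
The left-hand side is symmetric, so the transpose of this formula gives \eqref{transport}. Its skew-symmetric part, applied to $e$, gives
\begin{equation}\label{Pkappa}
P\kappa=\beta+O(|u|+E)\,,\qquad\beta=(\mathcal K-\mathcal K^T)e\,,
\end{equation}
because $Q^TPe=O(E)$. By \eqref{errors}, $|\beta|\leq C$ and $|\nabla\beta|\leq C(1+|A|+|\nabla^2u|)$.

Along the arc we have $|u|+E=O(\eps)$ and $\beta(s)=\beta(0)+O(\eps)$. In particular, \eqref{Pkappa} gives the second formula in \eqref{key}. Let $Z$ solve $dZ/ds=rZQ^T$, $Z(0)=\Id$, so that $Z=\Id+O(\eps s)$. Integration of \eqref{transport} yields
$$
ZP=P(0)+Wr\,J(s)+O(r)\,,\qquad J(s)=\frac12\int_0^swZ\,\Pi\,.
$$
On the other hand, \eqref{Pkappa} shows that $ZP\kappa=P(0)\kappa(0)+O(\eps)$. As $r\kappa=O(\eps)$, we get
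$$
P(0)\big(\kappa(s)-\kappa(0)\big)+Wr\,J(s)\kappa(s)=O(\eps)\,,
$$
and it remains to divide by $W\eps$. The expansion of $J$ holds because $w$, $Z$ and $\Pi$ vary by $O(\eps s)$.
\end{proof}

We now describe the rescaling. Let $q$ be admissible and let $0<r\leq1/W$, with $|u(q)|\leq Cr$. We identify $T_qM$ with $\R^m$, pull everything back by $x\mapsto\exp_q(rx)$, and express tensors in an orthonormal frame which is parallel along the rays from the origin. In this way no bound on the injectivity radius is needed.

\begin{lemma}\label{compact}
Let $\Omega\subset\R^m$ be a convex open neighbourhood of $0$ on which $r|A|\to0$ locally uniformly. Then, along a subsequence,
$$
u/r\to\phi\,,\qquad\nabla u\to D\phi\,,\qquad r\nabla^2u\to D^2\phi
$$
locally uniformly on $\Omega$, where $\phi$ is a harmonic function whose gradient lines are straight.
\end{lemma}

By \eqref{setting}, the hypothesis holds whenever $|u|/r$ is locally bounded away from zero on $\Omega$.

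\begin{proof}
By \eqref{GC}, the curvature of the rescaled metric tends to zero. The Jacobi equation then shows that the frame tends to the standard one, and that its connection forms tend to zero, locally uniformly. Hence the operator $(d,\Div)$, acting on $1$-forms and on $TM$-valued $1$-forms, is a uniformly small perturbation of the Euclidean one. The Calder\'on--Zygmund inequality gives, for $\Omega'\Subset\Omega''\Subset\Omega$ and large $j$,
\begin{equation}\label{CZ}
\|T\|_{W^{1,2m}(\Omega')}\leq C\,\big\||T|+|dT|+|\Div T|\big\|_{L^{2m}(\Omega'')}\,.
\end{equation}
With $d$ and $\Div$ taken in the rescaled metric, \eqref{normal}, \eqref{GC}, \eqref{errors} and the Ricci identity give, on compact subsets of $\Omega$,
\begin{equation}\label{systems}
\begin{aligned}
|d(rA)|+|\Div(rA)|&\leq Cr^2(1+W)\leq Cr\,,\\
|\Div(\nabla u)|&\leq C(r^2+r^2|A|^2)\,,\\
|d(r\nabla^2u)|+|\Div(r\nabla^2u)|&\leq C\big(r^2+r^2|A|^2+r^3|A||\nabla A|\big)\,.
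\end{aligned}
\end{equation}
We apply \eqref{CZ} to $rA$, to $\nabla u$ and to $r\nabla^2u$, in this order. All three are bounded in $W^{1,2m}_{\rm loc}$, and the convergence follows from Morrey's embedding. The second line of \eqref{systems} shows that $\phi$ is harmonic.

Near a point where $D\phi\neq0$ we apply Lemma~\ref{lines} with $\eps=1$. Then $k$ converges to the curvature vector $k_\infty$ of a gradient line of $\phi$. Since $P_0$ is symmetric and $P_0k(0)\to0$, the scalar product of \eqref{key} with $k(0)$ gives $\langle J(s)k(s),k(0)\rangle\to0$. Thus $\langle k_\infty(s),k_\infty(0)\rangle=O(s)$ for small $s>0$, and so $k_\infty(0)=0$.
\end{proof}

For such a function $\phi$, the length $|D\phi|$ is locally constant on the regular level sets, and these are parallel hypersurfaces. Let $s$ be the arc length on a gradient line, and let $b_1,\dots,b_{m-1}$ be the principal curvatures of the level set at $s=0$, with suitable sign. Since $\Delta\phi=0$, the function $V=1/|D\phi|$ is proportional to the area element of the level sets:
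$$
V(s)=V(0)\prod_i(1+b_is)\,.
$$
So $V$ is a polynomial whose roots $s_i$ are all real. Counting them with multiplicity, we have
\begin{equation}\label{hessian}
|D^2\phi|^2=\frac1{V^2}\Big(\sum_i\frac1{(s-s_i)^2}+\Big(\sum_i\frac1{s-s_i}\Big)^2\Big)\,.
\end{equation}
In particular, $D^2\phi$ vanishes at some point of the line if and only if $V$ is constant.

\begin{lemma}\label{polynomial}
Let $q$ be admissible, with $w(q)\geq1/8$, and let $\gamma$ be the unit speed gradient line with $\gamma(0)=q$. Assume one of the following:
\begin{itemize}
\item[(a)] $r=u(q)>0$;
\item[(b)] $u(q)=0$, $0<r\leq1/W$, and $r|A|\to0$ uniformly on $B(q,cr)$ for some $c>0$.
\end{itemize}
Then there are a polynomial $V$ with only real roots and an open interval $I\ni0$ such that, along a subsequence and locally uniformly for $s\in I$, at the point $\gamma(rs)$ we have
$$
w\to1/V(s)\,,\qquad u/r\to\phi(s)\,,\qquad E\to E_\infty(s)=|\phi|\,|D^2\phi|\,.
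$$
Here $\phi'=1/V$ and $|D^2\phi|$ is given by \eqref{hessian}. In case {\rm(a)}, $I=(s_-,\infty)$ with $s_-$ finite, $\phi(s_-)=0$, and all roots of $V$ are smaller than $s_-$. In case {\rm(b)}, $I=\R$ and $V$ is constant.
\end{lemma}

\begin{proof}
For small $|s|$ the convergence follows from Lemma~\ref{compact}. Suppose that it holds on an interval with a finite endpoint $s_*$. Since $w\leq2$, we have $1/2\leq V(s_*)<\infty$. If $\phi(s_*)\neq0$, we apply Lemma~\ref{compact} with centre $\gamma(rs)$, where $s$ is close to $s_*$, on the ball of radius $|\phi(s_*)|/4$. This extends the convergence, with the same polynomial, by at least $|\phi(s_*)|/8$ beyond $s_*$. By a diagonal argument, the extension can stop only at a zero of $\phi$.

The function $\phi$ is strictly increasing. In case (b) we thus get $I=\R$, and a polynomial which has only real roots and is at least $1/2$ on $\R$ is constant. In case (a) we get $I=(s_-,\infty)$, with $\phi>0$ on $I$. If $s_-$ were infinite, $V$ would be constant and $\phi$ would change sign. Hence $s_-$ is finite, $\phi(s_-)=0$, and $V\geq1/2$ on $[s_-,\infty)$.
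\end{proof}

\begin{remark}
Case (a) does not yet give a contradiction. For instance, $1-|x|^{-2}$ is harmonic on $\R^4\setminus\{0\}$, has straight gradient lines, and has bounded gradient where it is positive. Its pole can be seen only by crossing the zero set, that is, by reaching case (b).
\end{remark}

\section{Gradient lines near the zero set of the mean curvature}\label{sec:zero}

A gradient line passes through infinitely many dyadic scales of $u$ before it reaches $\{u=0\}$, and on each of them $w$ changes by $O(E)$. So it is not enough to know that $E$ is small: we need it to decay. The decay will come from the following elementary fact.

\begin{lemma}\label{poles}
Let $D\subset\R^{m-1}$ be an open ball, and let $k$ be an $\R^m$-valued harmonic function on a neighbourhood of $[0,\infty)\times D$. Suppose that for every $x'\in D$ there are numbers $\mu_i>0$ and mutually orthogonal vectors $v_i$, $1\leq i\leq m$, such that
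$$
k(s,x')=\sum_i\frac{\mu_i}{\mu_i+s}\,v_i\qquad\text{for all }s\geq0\,.
$$
Then $k=0$ on $[0,\infty)\times D$.
\end{lemma}

\begin{proof}
The formula extends $k$ holomorphically in $s$ to $\mathbb C\setminus(-\infty,0]$. Since $|v_i|\leq|k(0,x')|$, the extension is locally bounded. By Vitali's theorem it is also continuous in $(s,x')$. For a test function $\chi$ on $D$, the holomorphic function
$$
s\mapsto\int_D\big(\chi\,\partial_s^2k+k\,\Delta\chi\big)\,dx'
$$
vanishes for $s>0$, hence identically. By Weyl's lemma, for each $t>0$ the function $k_t(s,x')=\operatorname{Im}k(s+\sqrt{-1}\,t,x')$ is harmonic on $\R\times D$. Explicitly,
$$
k_t=-\sum_i\frac{\mu_it}{(\mu_i+s)^2+t^2}\,v_i\,.
$$
If $t\leq1$, the integral of the $i$-th coefficient over $|s|\leq l$ is at most $2\pi l$ when $\mu_i\leq2l$, and at most $4$ otherwise. Thus the functions $k_t$ are bounded in $L^1_{\rm loc}$ as $t\to0$. By the mean value property they are locally uniformly bounded. But $|k_t(-\mu_i,x')|\geq\mu_i|v_i|/t$, and so $v_i=0$.
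\end{proof}

\begin{proposition}\label{decay}
There is $\eps_0>0$ with the following property for all large $j$. Let $q\in B(p,10/W)$ satisfy
$$
r=|u(q)|>0\,,\qquad w(q)\geq1/4\,,\qquad E(q)\leq\eps_0\,.
$$
Then every point $y$ with $u(y)=u(q)$ and $d(y,q)\leq r/32$ is joined to $\{u=0\}$ by an arc of a gradient line along which
\begin{equation}\label{dini}
|w-w(q)|\leq1/8\,,\qquad E\leq\sqrt{|u|/r}\,.
\end{equation}
\end{proposition}

\begin{proof}
It suffices to consider a sequence of such points with $E(q)\to0$, and to prove the conclusion along a subsequence. We may assume that $u(q)>0$, and we put $t=u/r$.

\medskip
\noindent\emph{Step 1. $E$ is small below $q$.}
We apply Lemma~\ref{compact} at $q$ on the ball of radius $1/4$. The limit satisfies $D^2\phi(0)=0$. By \eqref{hessian}, $|D\phi|$ is constant on the gradient line through $0$, and therefore near $0$. A harmonic function with this property is affine. Hence
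\begin{equation}\label{top}
E\to0\quad\text{and}\quad w-w(q)\to0\quad\text{uniformly on }B(q,r/8)\,.
\end{equation}

Suppose that $0<t(y)\leq1$ and that the ascending gradient line from $y$ reaches $\{t=1\}$. We denote this arc by $\Gamma_y$ and its upper endpoint by $\pi(y)$, and we put
$$
h(y)=\frac{d(\pi(y),q)}r+\max_{\Gamma_y}|w-w(q)|\,.
$$
Let $\mathcal D$ be the set of these points $y$ for which $h(y)<1/8$. If $y\in\mathcal D$, then $w>1/8$ and $h\leq h(y)$ on $\Gamma_y$, and $\Gamma_y$ has length at most $8r$. In particular, the points of $\mathcal D$ are admissible. By continuous dependence on initial data, $\mathcal D$ is open in $\{0<t\leq1\}$, and the sets $\{h\leq c\}$ with $c<1/8$ are closed there.

We claim that
\begin{equation}\label{delta}
\delta=\sup_{\mathcal D}E\to0\,.
\end{equation}
Otherwise there are points $y\in\mathcal D$ with $E(y)\geq c>0$. Lemma~\ref{polynomial}(a), applied at $y$, gives a non-constant polynomial $V$. Then $E_\infty>0$ on $[0,\infty)$, and $1/V(s)\to0$ as $s\to\infty$. If the length of $\Gamma_y$ divided by $u(y)$ stays bounded, the first property contradicts \eqref{top} at $\pi(y)$. If it tends to infinity, the second one contradicts $w>1/8$. This proves \eqref{delta}.

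\medskip
\noindent\emph{Step 2. Choice of a point.}
On $\mathcal D$ we set $G=E/\sqrt t$ and $G^*(y)=\max_{\Gamma_y}G$. We shall prove that, for large $j$,
\begin{equation}\label{claim}
G\leq1\quad\text{on }\{h\leq1/16\}\,.
\end{equation}
Suppose that this fails. In this step we find $y\in\mathcal D$ such that
\begin{equation}\label{picked}
G(y)>1\,,\qquad B(y,u(y)/8)\subset\mathcal D\,,\qquad G^*\leq4G(y)\ \text{ on }B(y,u(y)/8)\,.
\end{equation}

The flow of $\nabla u/w^2$ carries level sets to level sets, and on $\mathcal D$
$$
|\nabla(\nabla u/w^2)|\leq|\nabla^2u|/w^2\leq64\delta/u\,.
$$
So the projection along gradient lines onto a level $t'\leq1$ has, at a point of $\mathcal D$ of height $t\leq t'$, a differential of norm at most $(t'/t)^{64\delta}\leq\sqrt{t'/t}$. At the level $t'$ we have $|\nabla w|\leq E/u=G/(r\sqrt{t'})$. It follows that the local Lipschitz constant of $h$ is at most
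\begin{equation}\label{lip}
C\,\frac{1+G^*}{r\sqrt t}\,.
\end{equation}

Take a point at which \eqref{claim} fails, and let $y_0$ maximize $G$ on its arc. Then $h(y_0)\leq1/16$ and $G^*(y_0)=G(y_0)>1$. Suppose inductively that $y_0,\dots,y_i\in\mathcal D$ satisfy $E(y_{l+1})\geq2E(y_l)$ for $l<i$, that $G^*(y_i)=G(y_i)>1$, and that
$$
h(y_i)\leq\frac1{16}+C\sum_{l<i}E(y_l)\,.
$$
We have $t(y_i)\leq\delta^2$, and $\frac34t(y_i)\leq t\leq\frac54t(y_i)<1$ on $B(y_i,u(y_i)/8)$. Let the radius of a ball centred at $y_i$ increase from $0$ to $u(y_i)/8$. As long as the ball lies in $\mathcal D$ and $G^*\leq4G(y_i)$ on it, \eqref{lip} gives there
$$
h\leq h(y_i)+CE(y_i)\leq\frac1{16}+2C\delta<\frac18\,.
$$
Therefore the ball cannot leave $\mathcal D$ before $G^*$ reaches the value $4G(y_i)$. If this value is never reached, \eqref{picked} holds with $y=y_i$. Otherwise we take a first point at which it is reached, and let $y_{i+1}$ maximize $G$ on the arc of that point. Then $G^*(y_{i+1})=G(y_{i+1})=4G(y_i)$ and $t(y_{i+1})\geq\frac34t(y_i)$. Hence $E(y_{i+1})\geq2E(y_i)$, and the induction continues. Since $E\leq\delta$ on $\mathcal D$, it stops after finitely many steps.

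\medskip
\noindent\emph{Step 3. The linearized limit.}
With $y$ as in \eqref{picked}, let $\rho=u(y)$ and $\eps=E(y)$. Then $\sqrt{\rho/r}<\eps\leq\delta$, so that $\eps$, $\rho/r$ and $\rho/\eps$ tend to zero. On all the arcs $\Gamma_{y'}$ with $y'\in B(y,\rho/8)$ we have
\begin{equation}\label{cone}
\rho\big(|A|+|\nabla^2u|\big)\leq4\eps\,(u/\rho)^{-1/2}\,.
\end{equation}
We rescale at $y$ by the factor $\rho$, choosing $\partial_1=e(y)$. Let $\Omega$ be the convex set $\{|x|<1/8\}+[0,\infty)\,\partial_1$. Near $0$, Lemma~\ref{compact} and \eqref{cone} give the limit $\phi=1+w_0x_1$, with $1/8\leq w_0\leq2$.

This convergence extends to all of $\Omega$. Indeed, let $\Omega_l=\Omega\cap\{x_1<l\}$, and suppose that it holds on $a\Omega_l$ for some $0<a<1$. Since $\phi\geq3/4$ on $\Omega$ and $w\leq2$, for large $j$ we have $u/\rho\geq1/2$ on $(a+c_l)\Omega_l$, where $c_l>0$ does not depend on $a$. Lemma~\ref{compact} applies on this larger set, and by analyticity the limit is the same affine function. Finitely many steps cover $\Omega_l$.

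Thus the gradient lines converge to the lines parallel to $\partial_1$, and \eqref{cone} holds on any compact subset of $\Omega$ for large $j$. We divide the first and the third line of \eqref{systems} by $\eps$ and use \eqref{CZ}. It follows that $\rho A/\eps$, and then $\rho\nabla^2u/\eps$, are bounded in $W^{1,2m}_{\rm loc}$, and that their images under $(d,\Div)$ tend to zero in $L^{2m}_{\rm loc}$. So they converge locally uniformly to symmetric tensors $\hat A$ and $\hat S$ which are closed and divergence-free. The components of $\hat A$ and $\hat S$ are harmonic, and
\begin{equation}\label{normalized}
|\hat A|+|\hat S|\leq4(1+w_0x_1)^{-1/2}\,,\qquad|\hat A|(0)+|\hat S|(0)=1\,.
\end{equation}

By \eqref{tangent}, $|Ae|\leq C$, so $\hat A\,\partial_1=0$. Then $\partial_1\hat A_{ab}=\partial_a\hat A_{1b}=0$ for all $a,b$, and \eqref{normalized} forces $\hat A=0$.

Next, we fix $x'\in\R^{m-1}$ with $|x'|<1/8$, and apply Lemma~\ref{lines}, at the scale $\rho$, to the gradient line which starts at $(0,x')$. Here $J(s)\to\frac12w_0s\,\Pi$, and $k$ converges to the harmonic function $w_0^{-1}\Pi\hat S\,\partial_1$, which we still call $k$. Along a subsequence, an orthonormal basis of eigenvectors of $2P_0/w_0$ converges, and the eigenvalues tend to limits $\mu_i\in[-\infty,\infty]$. Let $k_i(s)$ be the components of $k(s,x')$ in the limit basis. By the first formula in \eqref{key}, $k_i$ is constant if $\mu_i$ is infinite, and otherwise
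$$
(\mu_i+s)\,k_i(s)=\mu_i\,k_i(0)\qquad\text{for all }s\geq0\,.
$$
Now $k_i$ is continuous on $[0,\infty)$, and tends to zero at infinity by \eqref{normalized}. So it vanishes identically unless $0<\mu_i<\infty$. Lemma~\ref{poles} then gives $k=0$, that is, $\hat S_{1a}=0$ for $a>1$. Consequently
$$
\partial_1\hat S_{ab}=\partial_a\hat S_{1b}=0\quad(a,b>1)\,,\qquad\partial_1\hat S_{11}=-\sum_{a>1}\partial_a\hat S_{a1}=0\,.
$$
Thus $\hat S$ is independent of $x_1$, and the decay in \eqref{normalized} forces $\hat S=0$. This contradicts the normalization at the origin, and \eqref{claim} is proved.

\medskip
\noindent\emph{Step 4. Conclusion.}
Let $t(y)=1$ and $d(y,q)\leq r/32$. By \eqref{top}, $h(y)\leq1/32+o(1)$. We follow the gradient line downwards from $y$. As long as $h\leq1/16$, \eqref{delta} and \eqref{claim} bound the total variation of $w$ by
$$
8\int_0^1\min\{\delta,\sqrt t\,\}\,\frac{dt}t\to0\,.
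$$
Hence $h$ remains below $1/16$ for all $t>0$. The arc has length at most $8r$, so it reaches $\{u=0\}$, and \eqref{dini} holds along it.
\end{proof}

We can now cross the zero set.

\begin{proof}[Proof of Theorem~\ref{gradient}]
First we find a point $z\in B(p,3/W)$ with $u(z)=0$ and $w(z)\geq3/4$. If $u(p)=0$ we take $z=p$. Otherwise we may assume that $u(p)>0$, and we apply Lemma~\ref{polynomial}(a) at $p$. Here $V(0)=1$, the polynomial $V$ is non-decreasing on $I$, and $E_\infty(s)\to0$ as $s\to s_-$. So, for large $j$, the descending gradient line from $p$ contains a point within distance $1/W$ of $p$ at which $u>0$, $w\geq7/8$ and $E\leq\eps_0$. Proposition~\ref{decay} then provides $z$.

We follow the gradient line through $z$, in each direction, until $E=\eps_0$ or $w=1/4$ for the first time. Since $|u|\leq1/W$, this happens within length $4/W$. Proposition~\ref{decay} applies at both stopping points, and shows that $w\geq5/8$ there. Hence $E=\eps_0$ at both. Let $r>0$ be the smaller of the two values of $|u|$ at these points, and let $q^\pm$ be the points of the line where $u=\pm r$. Then Proposition~\ref{decay} applies at $q^+$ and at $q^-$, and
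\begin{equation}\label{stop}
\max\{E(q^+),E(q^-)\}=\eps_0\,.
\end{equation}

Let $\mathcal T$ be the set of points $y$ with $|u(y)|<r$ whose gradient line reaches both levels $u=\pm r$, at points $\pi^\pm(y)\in B(q^\pm,r/32)$. It is open and contains $z$. By \eqref{dini}, on the arc from $\pi^-(y)$ to $\pi^+(y)$ we have $w\geq1/8$ and, with respect to arc length,
\begin{equation}\label{integrable}
\int|\nabla^2u|\leq8\int_{-r}^r\frac{du}{\sqrt{r|u|}}=32\,.
\end{equation}
As in Step 2 above, it follows that $|d\pi^\pm|\leq C$ on $\mathcal T$. Along a path in $\mathcal T$ which starts at $z$ and has length at most $cr$, we thus have $d(\pi^\pm,q^\pm)\leq Ccr$ and $|u|\leq2cr$. If $c>0$ is small, such a path cannot reach the boundary of $\mathcal T$. Therefore $B(z,cr)\subset\mathcal T$.

On the same arcs, \eqref{transport} gives $|\nabla_eP|\leq C|\nabla^2u||P|+CW$. By Gronwall's lemma and \eqref{integrable},
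$$
r|P(y)|\leq C\big(r|P(\pi^+(y))|+Wr^2\big)\qquad\text{for }y\in\mathcal T\,.
$$
Since $u(\pi^+(y))=r\leq1/W$, the right-hand side tends to zero uniformly, by \eqref{setting}. So $r|A|\to0$ uniformly on $B(z,cr)$, and Lemma~\ref{polynomial}(b) applies at $z$. The polynomial $V$ is constant, and hence $E_\infty=0$. The points $q^\pm$ lie within arc length $4r$ of $z$, so $E(q^\pm)\to0$. This contradicts \eqref{stop}.

We conclude that $L\leq C(m)$. By Proposition~\ref{shape} also $K\leq C(m)$, and the theorem follows.
\end{proof}

\section{Complete biharmonic hypersurfaces}\label{sec:complete}

In this section we deduce the global results from Theorem~\ref{gradient}. All constants depend only on $m$.

Let $\zeta$ be as in Lemma~\ref{cutoff}. Suppose that $\zeta|f|$ attains a positive maximum on $B(o,R)$ at $p$, and that $|A|\leq1/r$ on $B(p,r)$ for some $r\leq\min\{1,R\}$. At $p$ we have $\Delta f/f\leq-\Delta\zeta/\zeta+2|\nabla\zeta|^2/\zeta^2$. Then \eqref{normal} and $|A|^2\geq f^2/m$ give
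\begin{equation}\label{maximum}
\frac{f^2}m\leq\nu+\frac C{rR\,\zeta}+\frac C{R^2\zeta^2}\qquad\text{at }p\,.
\end{equation}

\begin{lemma}\label{KO}
If $R\leq1$ and $B(o,R)$ has compact closure, then $|f|(o)\leq C/R$.
\end{lemma}

\begin{proof}
After multiplying lengths by $1/R$ we may assume that $R=1$. Let $\zeta|f|$ attain its maximum at $p$, and put $F=|f(p)|$. We may suppose that $\zeta(p)F\geq2$. On $B(p,1/(2F))$ we then have $\zeta\geq\zeta(p)/2$, and so $|f|\leq2F$. We multiply lengths by $2F$ and apply Theorem~\ref{gradient}. In the original scale the result is
$$
|\nabla f|+|f||A|\leq CF^2\quad\text{on }B(p,1/(4F))\,.
$$
Hence $|f|\geq F/2$ and $|A|\leq1/r$ on $B(p,r)$, where $r=c/F$ and $c>0$ is small. Now \eqref{maximum} yields $(\zeta(p)F)^2\leq C(1+\zeta(p)F)$, and therefore $|f|(o)\leq\zeta(p)F\leq C$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{bound}]
For $R\leq8$ the estimate follows from Lemma~\ref{KO}. Let $R>8$. By the same lemma, $|f|\leq C_1$ on $B(o,R-1)$, with $C_1\geq1$. Theorem~\ref{gradient}, applied after multiplying lengths by $C_1$, gives
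$$
|\nabla f|+|f||A|\leq C\quad\text{on }B(o,R-2)\,.
$$
We may assume that $f(o)\neq0$. Let $\zeta$ be the cut-off function of $B(o,R/2)$, and let $\zeta|f|$ attain its maximum $y$ at $p$. Then \eqref{maximum} holds with $r=c|f(p)|$, for a small $c>0$. We multiply it by $m\,\zeta(p)^2y$ and use $\nu\leq m\lambda$ and $y\leq C_1$ to obtain
$$
y^3\leq m^2\lambda\,y+C/R\,.
$$
If $y>m\sqrt\lambda$, it follows that $(y-m\sqrt\lambda)^3\leq y(y^2-m^2\lambda)\leq C/R$. Since $m|H|(o)\leq y$, the estimate is proved. When $M$ is complete, we let $R\to\infty$ and get $|H|\leq\sqrt\lambda$.

Finally, suppose that $M$ is complete, that $\lambda>0$, and that $f=m\sqrt\lambda$ at some point. Where $f>0$, the non-negative function $v=m\sqrt\lambda-f$ satisfies
$$
\Delta v\leq f\big(m\lambda-f^2/m\big)\leq2m\lambda\,v\,.
$$
By the strong maximum principle and connectedness, $v\equiv0$. Then \eqref{normal} gives $|A|^2=\nu\leq m\lambda=f^2/m$, so $M$ is totally umbilical.
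\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
We multiply the metric of $N$ by a large constant, so that \eqref{bounded} holds, and apply Theorem~\ref{bound} with $\lambda=0$.
\end{proof}

\end{document}
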